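\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}\def\Z{\mathbb Z}\def\E{\mathbb E}\def\EE{\mathbf E}
\def\D{\mathcal E}\def\A{\mathcal A}\def\B{\mathcal B}\def\Res{\mathcal R}
\def\eps{\varepsilon}\def\dd{\mathsf d}
\def\<{\langle}\def\>{\rangle}\def\1{\mathbf 1}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\dist}{dist}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}
\title{\Large\bf Optimal nearest neighbor approximations\\ to reflected diffusions and their local times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
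Consider a symmetric reflected diffusion with Lipschitz coefficients in a bounded Lipschitz domain. We construct a reversible nearest neighbor walk of mesh $\eps$ and couple it with the diffusion so that both the position and the boundary local time have mean error $O(\eps)$, uniformly on bounded time intervals. This order is optimal, and the diffusion matrix need not be diagonal. For merely measurable coefficients we prove joint weak convergence. These results make a theorem of Fan quantitative and give the extension to general coefficients that he left open.
\end{abstract}

\section{Introduction}

Throughout, $D$ is a bounded Lipschitz domain in $\R^d$, $d\ge2$, with surface measure $\sigma$, and $\dd(x)=\dist(x,\partial D)$. A reflected diffusion models a particle confined to $D$, and its boundary local time measures the contact of the particle with the wall. To define them, take a measurable function $\rho$ and a measurable symmetric matrix field $\mathbf a$, both bounded above and below by positive constants. Put
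\[
A=\tfrac12\rho\,\mathbf a,\qquad m=\rho\,dx,\qquad \D(u,v)=\int_D A\nabla u\cdot\nabla v\,dx .
\]

\begin{definition}
The \emph{reflected diffusion} $X$ is the diffusion on $\overline D$ associated with $(\D,H^1(D))$ on $L^2(m)$. Fix $\nu=\beta\sigma$, with $\beta$ measurable and bounded above and below by positive constants. The \emph{boundary local time} $L$ is the positive continuous additive functional with Revuz measure $\nu$. We write $Z=(X,L)$.
\end{definition}

Reflected Brownian motion (RBM) with its usual local time is the case $\mathbf a=I$, $\rho=1$, $\beta=\frac12$. Burdzy and Chen \cite{BC08,BC13} obtained RBM as a limit of simple random walks. Using the local limit theorem of \cite{CF}, Fan \cite{Fan} defined a discrete local time for these walks and proved joint weak convergence to $(X,L)$. He also treated scalar $\mathbf a$. His theorem has no rate, and he left open the nearest neighbor approximation of general reflected diffusions, noting that the chains of \cite{SZ,BK} use longer jumps even in $\R^d$.

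\medskip
\noindent{\bf Question:} Can every pair $(X,L)$ be approximated by nearest neighbor walks, and with what accuracy?
\medskip

The closest recent work is that of Chen and Li \cite{CL}. For continuous $A$ and arbitrary bounded domains, they construct finite range chains that converge weakly to $X$ from a stationary start. Their convergence theorems involve neither local times nor rates. They require a matrix field built from the conductances to converge locally uniformly, and under this hypothesis they show that nearest neighbor chains suffice exactly when $A$ is diagonal. Other qualitative results concern chains on partitions \cite{HMM} and general additive functionals \cite{KK,No}. Rates that include the local time are known on a half-line, where the reflection map is explicit \cite{CD}, and in the weak sense for off-lattice schemes in smooth domains \cite{LST}.

We show that nearest neighbor walks always suffice if the conductances may oscillate with a fixed period (Theorem \ref{T:meas}). For Lipschitz coefficients, one coupling of the whole paths achieves mean error $O(\eps)$ at every time, for $X$ and $L$ together (Theorem \ref{T:main}). No logarithm is lost, and the boundary is only Lipschitz. To our knowledge this is new even for simple random walk.

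Section 2 constructs the walks, and Section 3 states the main result. Section 4 compares the discrete and continuous Robin semigroups for complex values of the Robin parameter. In Section 5 we invert the Fourier transform in the local time variable, run Lindeberg's replacement argument on all scales, and obtain the coupling by duality. Section 6 treats measurable coefficients.

\section{Random walks and discrete local time}

Let $c(x,i)>0$ be the conductance of the edge $\{x,x+e_i\}$ of $\Z^d$, and suppose that $c$ is $N$-periodic. Its \emph{effective matrix} is the symmetric matrix given by
\begin{equation}\label{eff}
p\cdot\Eff(c)p=N^{-d}\min_{\varphi:\Z_N^d\to\R}\ \sum_{x\in\Z_N^d}\sum_{i=1}^d c(x,i)\big(p_i+\varphi(x+e_i)-\varphi(x)\big)^2 .
\end{equation}
The minimizer of mean zero has the form $\chi\cdot p$, and $x\mapsto(x+\chi(x))\cdot p$ is $c$-harmonic. The \emph{corrector} $\chi$ solves a finite nonsingular linear system, so it depends smoothly on $c$.

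The next lemma is an exact lattice counterpart of the theorem of Marino and Spagnolo \cite{MS} that isotropic media approximate anisotropic ones. It uses the decomposition of a matrix along lattice directions, which goes back to \cite{MW} and is also used in \cite{CL}.

\begin{lem}\label{L:eff}
Let $\mathcal K_M$ be the set of symmetric matrices with spectrum in $[M^{-1},M]$. There are $N=N(d,M)$ and a Lipschitz map $A\mapsto c^A$ from $\mathcal K_M$ to the strictly positive $N$-periodic conductances such that $\Eff(c^A)=A$.
\end{lem}

\begin{proof}
The matrices $vv^T$, with $v\in\Z^d$ primitive, generate a dense convex subcone of the positive semidefinite cone. By compactness there is a finite set $\mathcal V$ of pairwise nonparallel primitive vectors whose cone contains $\mathcal K_{2M}$ in its interior. Near an interior point, matrices are strictly positive combinations of the $vv^T$ with affine coefficients. A partition of unity therefore gives a Lipschitz map $t:\mathcal K_{2M}\to(0,\infty)^{\mathcal V}$ with $\sum_v t_v(B)vv^T=B$.

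For $v\in\mathcal V$, repeat $N$ times a fixed shortest lattice path from $0$ to $v$. This gives a loop $\Gamma_v$ in $\Z_N^d$. Its vertices are $jv+b$, where $j\in\Z_N$ and $b\ne v$ lies on the fixed path.

For large $N$ the loop is simple. Indeed, suppose $jv\equiv b'-b\pmod N$. Primitivity shows that $j$ has a bounded representative, so the congruence is an equality. Then $|b'-b|_1<|v|_1$ forces $j=0$. Moreover, two different loops share a number of vertices that is bounded independently of $N$. This is because $jv-j'v'\equiv b'-b$ has at most $\Delta^2$ solutions $(j,j')$, where $\Delta$ is a nonzero $2\times2$ minor of $(v,v')$.

Put $c_t=N^{-1}+N^{d-1}\sum_v t_v|v|_1\1_{\Gamma_v}$. For bounded $t$ we claim that
\begin{equation}\label{wires}
0\le p\cdot\Eff(c_t)p-\sum_v t_v(p\cdot v)^2\le C|p|^2/N .
\end{equation}
The $N|v|_1$ increments of $p\cdot x+\varphi(x)$ along $\Gamma_v$ add up to $Np\cdot v$, so Cauchy--Schwarz gives the lower bound. For the upper bound, let $x_n\in\Z^d$ be the $n$th vertex of the repeated path, and set $\varphi(x_n)=n\,p\cdot v/|v|_1-p\cdot x_n$. At vertices lying on several loops or on none, set $\varphi=0$ instead. Then $|\varphi|\le C|p|$, and all but boundedly many increments along $\Gamma_v$ equal $p\cdot v/|v|_1$. Substitution in \eqref{eff} proves \eqref{wires}.

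The middle expression in \eqref{wires} is concave in $t$. Hence its Lipschitz constant on a compact convex subset of $(0,\infty)^{\mathcal V}$ is also $O(|p|^2/N)$. Thus $e(B)=\Eff(c_{t(B)})-B$ has supremum and Lipschitz constant $O(1/N)$. For large $N$ and $A\in\mathcal K_M$, the map $B\mapsto A-e(B)$ is a contraction of $\mathcal K_{2M}$. Its fixed point $B(A)$ is Lipschitz in $A$, and we take $c^A=c_{t(B(A))}$.
\end{proof}

Until Section 6, assume that $\rho$ and $\mathbf a$ are Lipschitz. Extend $\rho$ and $A$ to $\R^d$, keeping them Lipschitz and bounded above and below. Fix a Lipschitz family $(c_y)_{y\in\R^d}$ of $N$-periodic conductances, bounded above and below, with $\Eff(c_y)=A(y)$. Lemma \ref{L:eff} provides one. If $A$ is diagonal, $N=1$ will do.

\begin{definition}\label{D:scheme}
A \emph{scheme} consists, for small $\eps$, of a set $V_\eps\subset D\cap\eps\Z^d$, conductances $\mu_{xy}=\mu_{yx}$ on its nearest neighbor edges, and measures $m_\eps,\nu_\eps$ on $V_\eps$. We require the following for some $K\ge1$ independent of $\eps$.
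\begin{enumerate}
\item[(S1)] $V_\eps$ contains all lattice points of $D$ with $\dd\ge K\eps$. Any $x,y\in V_\eps$ are joined in $V_\eps$ by a path of at most $K|x-y|/\eps$ steps.
\item[(S2)] The numbers $\eps^{2-d}\mu_{xy}$ and $\eps^{-d}m_\eps(x)$ lie in $[K^{-1},K]$. If $\dd(x)\ge2K\eps$, then $\mu_{x,x+\eps e_i}=\eps^{d-2}c_x(x/\eps,i)$ and $m_\eps(x)=\eps^d\rho(x)$.
\item[(S3)] There is a measure $\gamma$ on $\{(x,y)\in V_\eps\times\partial D:|x-y|\le K\eps\}$ with marginals $\nu_\eps$ and $\nu$.
\end{enumerate}
The walk $X^\eps$ jumps from $x$ to $y$ at rate $\mu_{xy}/m_\eps(x)$. Its \emph{discrete local time} is
\[
L^\eps_t=\int_0^t\frac{\nu_\eps(X^\eps_s)}{m_\eps(X^\eps_s)}\,ds,\qquad\text{and we write } Z^\eps=(X^\eps,L^\eps).
\]
\end{definition}

\begin{remark}
(i) Sets satisfying (S1) always exist. Call a lattice point of $D$ deep if $\dd\ge K_0\eps$. Lipschitz domains are uniform domains. So any $x,y\in D$ are joined by a curve of length $l\le C|x-y|$ on which $\dd\ge c\min(\dd(x)+s,\dd(y)+l-s)$ at arclength $s$. If $K_0$ is large and $x,y$ are deep, a lattice path following this curve stays in $D$, and it is deep except for boundedly many steps at its ends. Hence, for large $K_1$, we can take for $V_\eps$ the points reached from a deep point in at most $K_1$ steps in $D\cap\eps\Z^d$. If $D$ is $C^1$, this is all of $D\cap\eps\Z^d$, because near each boundary point some coordinate direction points strictly inward. In general some points must be discarded; see Example \ref{E:teeth}.

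(ii) For RBM, take $\mu_{xy}=\eps^{d-2}/2$ and $m_\eps(x)=\eps^d\deg(x)/2d$. Then $X^\eps$ is simple random walk with jump rate $d/\eps^2$. Cut $\partial D$ into pieces of diameter $O(\eps)$, and share the mass of each piece among nearby vertices. Then (S3) holds, and $L^\eps$ is the discrete local time introduced in \cite{Fan}.
\end{remark}

\section{Main result and applications}

We write $\EE_x$ and $\E^x$ for expectations for the walk and the diffusion started at $x$.

\begin{thm}\label{T:main}
Let $D$ be a bounded Lipschitz domain and let $\rho,\mathbf a$ be Lipschitz. There is $\alpha\in(0,1)$ such that, for every scheme and every $T>0$, the following hold for some $C$ and all small $\eps$.
\begin{enumerate}
\item[(i)] If $X^\eps$ and $X$ start from their stationary distributions, then $Z^\eps$ and $Z$ can be coupled so that
\begin{equation}\label{main}
\sup_{t\le T}\E\big[\,|X^\eps_t-X_t|+|L^\eps_t-L_t|\,\big]\le C\eps .
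\end{equation}
\item[(ii)] If they start from $x_\eps\in V_\eps$ and $x\in\overline D$, the same is true with right-hand side
\[
C\,r\,(r+\dd(x))^{\alpha-1},\qquad r=\eps+|x_\eps-x| .
\]
The constant does not depend on $x_\eps$ or $x$.
\end{enumerate}
\end{thm}

When $x_\eps$ is a vertex nearest to $x$, the error in (ii) is $O(\eps)$ on compact subsets of $D$, and $O(\eps^\alpha)$ on $\overline D$. Example \ref{E:sharp} shows that the order $\eps$ cannot be improved for either component.

Let $\Delta$ denote the bound in (i) or (ii), and suppose $\Delta\le1$. Compare the paths at $n\asymp\Delta^{-2/3}$ equally spaced times, and use \eqref{mom} below between them. This bounds the mean uniform distance by $Cn\Delta+C_qn^{1/q-1/2}$ for every $q$. Hence
\begin{equation}\label{unif}
\E\sup_{t\le T}|Z^\eps_t-Z_t|\le C_a\Delta^a\qquad\text{for every }a<1/3 .
\end{equation}
In particular, $Z^\eps$ converges weakly in the two path spaces used in \cite{Fan}. We do not claim that the exponent in \eqref{unif} is sharp. The optimal rate with the supremum inside the expectation is not determined here.

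As an application, consider the Robin problem
\[
\rho\,\partial_tu=\nabla\cdot(A\nabla u)\ \text{ in }D,\qquad A\nabla u\cdot\vec n=\beta u\ \text{ on }\partial D,\qquad u(0,\cdot)=f,
\]
where $\vec n$ is the inward normal and $f$ is Lipschitz. Its solution is $u(t,x)=\E^x[f(X_t)e^{-L_t}]$. With $x_\eps$ nearest to $x$, Theorem \ref{T:main} gives
\[
\EE_{x_\eps}\big[f(X^\eps_t)e^{-L^\eps_t}\big]=u(t,x)+O(\eps),
\]
uniformly for $t\le T$ and locally uniformly in $D$, although $\beta$ is only measurable.

\section{Discrete heat kernel and comparison of semigroups}

Constants may depend on $D$, the coefficients, the scheme and $T$. Times range over a fixed bounded interval. Put $D_r=\{x\in D:\dd(x)<r\}$. We use the standard Poincar\'e and trace inequalities for Lipschitz domains: for small $r$ and all $s>0$,
\begin{gather}
\inf_{a}\Big(\|u-a\|^2_{L^2(D\cap B(x,r))}+r\|u-a\|^2_{L^2(\partial D\cap B(x,r))}\Big)\le Cr^2\|\nabla u\|^2_{L^2(D\cap B(x,Cr))},\label{P}\\
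\|u\|^2_{L^2(\partial D\cap B(x,r))}+s^{-1}\|u\|^2_{L^2(D_s\cap B(x,r))}\le C\int_{D\cap B(x,Cr)}\big(r^{-1}|u|^2+r|\nabla u|^2\big),\label{Tr}\\
\|u\|^2_{L^2(D)}\le C\|u\|^2_{L^2(D\setminus D_r)}+Cr^2\|\nabla u\|^2_{L^2(D)}.\label{H}
\end{gather}

Let $C_x$, $x\in V_\eps$, be the Voronoi cells in $D$. They have diameter $O(\eps)$ and volume comparable to $\eps^d$. Let $\pi f(x)$ be the Lebesgue mean of $f$ over $C_x$. For $\phi$ on $V_\eps$, let $\iota\phi$ equal $\phi(x)$ on $C_x$, and put $|\nabla\phi|(x)=\eps^{-1}\max_{y\sim x}|\phi(y)-\phi(x)|$. Finally, let $I\phi$ interpolate $\phi$ by means of a partition of unity on $\overline D$ whose members are supported in the balls $B(x,C\eps)$ and have gradients $O(1/\eps)$. By (S1),
\begin{equation}\label{I}
|\nabla I\phi|+\eps^{-1}|I\phi-\phi(x)|\le C\max_{|y-x|\le C\eps}|\nabla\phi|(y)\quad\text{on }C_x .
\end{equation}
This transfers \eqref{Tr} and \eqref{H} to the lattice at scales above $\eps$.

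\medskip
\noindent{\bf Kernel bounds.}
The density $p_t$ of $X$ with respect to $m$ satisfies Gaussian bounds and the parabolic Harnack inequality up to the boundary, even for measurable coefficients \cite{St,GS}. We need two consequences. First, for every $b>0$,
\begin{equation}\label{UB}
p_t(x,y)\le C_b\,t^{-d/2}e^{-b|x-y|/\sqrt t}.
\end{equation}
Second, put $g_t(x,y)=t^{-d/2}e^{-|x-y|/\sqrt t}$. There is $\alpha\in(0,1)$ such that, for $s\le\sqrt t/2$, the oscillation of $p_\cdot(\cdot,y)$ on $(t-s^2,t]\times(B(x,s)\cap\overline D)$ is at most $C(s/\sqrt t)^\alpha g_t(x,y)$. This is the $\alpha$ of Theorem \ref{T:main}.

For Lipschitz coefficients, the gradient of a solution on the inner half of an interior cylinder of radius $s$ is at most $C/s$ times its oscillation \cite[Chapter III, \S11]{LSU}. Take $s=(\dd(x)\wedge\sqrt t)/2$ and $r=|x-x'|\le\sqrt t$. Using the gradient bound if $r\le s/2$, and the preceding bounds otherwise, we obtain
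\begin{equation}\label{grad}
|p_t(x,y)-p_t(x',y)|\le C\frac r{\sqrt t}\Big(1\vee\frac{\sqrt t}{r+\dd(x)}\Big)^{1-\alpha}g_t(x,y).
\end{equation}
We have $|D_r\cap B(x,s)|\le Crs^{d-1}$, $\sigma(B(x,s))\le Cs^{d-1}$ and $\dd(x)\le\dd(y)+|x-y|$. Summing over annuli gives, for fixed $\kappa>0$ and all $\delta\le\sqrt t$,
\begin{equation}\label{near}
\delta^{-1}\int_De^{-\kappa\dd(y)/\delta}g_t(x,y)\,dy+\int_{\partial D}g_t(x,y)\,\sigma(dy)\le\frac C{\sqrt t+\dd(x)} .
\end{equation}

The next lemma is the analogue for our walks of estimates in \cite{CF,Fan}.

\begin{lem}\label{L:mom}
For $t\ge\eps^2$, the density of $X^\eps_t$ with respect to $m_\eps$ satisfies \eqref{UB}. For every integer $q\ge1$ and every starting point,
\begin{equation}\label{mom}
\E^x\sup_{s\le t}|Z_s-Z_0|^q\le C_qt^{q/2},\qquad \EE_x\sup_{s\le t}|Z^\eps_s-Z^\eps_0|^q\le C_q(t\vee\eps^2)^{q/2}.
\end{equation}
\end{lem}

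\begin{proof}
Apply the Nash inequality of $D$ to $I\phi$, and use \eqref{I} and $\eps\|\nabla\phi\|_2\le C\eps^{-d/2}\|\phi\|_1$. This gives
\[
\|\phi\|_2^{2+4/d}\le C\big(\|\nabla\phi\|_2^2+\|\phi\|_2^2\big)\|\phi\|_1^{4/d}.
\]
By \cite[Theorem 3.25]{CKS}, the density is then at most $Ct^{-d/2}\exp(-|\psi(x)-\psi(y)|+Ct\,G(\psi))$ for every $\psi$, where $G(\psi)=\eps^{-2}\max_{u\sim v}(e^{|\psi(u)-\psi(v)|}-1)^2$. The choice $\psi=b|\cdot-x|/\sqrt t$ proves the first claim.

The bounds on the positions follow from \eqref{UB} and the strong Markov property at the exit time of a ball. For times below $\eps^2$, use that the jump rates are $O(\eps^{-2})$. Since $\nu_\eps(B(x,r))\le C(r+\eps)^{d-1}$, we also get $\sup_x\EE_xL^\eps_t\le C\sqrt t$, and likewise for $L$. By the Markov property, the $q$th moment is at most $q!(C\sqrt t)^q$.
\end{proof}

\noindent{\bf Complex Robin problems.}
Fix a small constant $\delta_*$, and let $\eps\le\delta\le\delta_*$. For the rest of this section we divide space and local time by $\delta$, and time by $\delta^2$. The domain becomes $\Omega=D/\delta$, and $\dd$ is now the distance to $\partial\Omega$. The walk becomes a scheme $(V_h,\mu,m_h,\nu_h)$ of mesh $h=\eps/\delta\le1$. The coefficients remain uniformly Lipschitz, and over distance $h$ they vary by $O(\eta)$, where $\eta=\eps$. All constants are independent of $\delta$.

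Pairings of complex functions are bilinear. We write $\<\cdot,\cdot\>$ for the pairing in $L^2(m)$, and set
\[
\B(u,v)=\D(u,v)+z\<u,v\>+\zeta\int uv\,d\nu .
\]
Let $z-\A_\zeta$ be the operator of this form. The lattice versions are $\<\cdot,\cdot\>_h$, $\D_h$, $\B_h$ and $\A^h_\zeta$, where $\D_h(\phi,\phi)=\sum_{\{x,y\}}\mu_{xy}(\phi(x)-\phi(y))^2$. In both settings, for a positive function $w$ on $\R^d$, put
\begin{gather*}
\|u\|_w=\|wu\|_{L^2(m)},\qquad\|u\|_{\partial,w}=\|wu\|_{L^2(\nu)},\qquad\|u\|_{1,w}=\|u\|_w+\|\nabla u\|_w,\\
\tn u_w=\|\nabla u\|_w+|z|^{1/2}\|u\|_w+|\zeta|^{1/2}\|u\|_{\partial,w}.
\end{gather*}
We omit $w$ when $w=1$. The exponential weights are used in the manner of Davies. Define
\[
\Sigma=\{\zeta\in\mathbb C:\ |\mathrm{Re}\,\zeta|<c_0(1+|\mathrm{Im}\,\zeta|),\ |\zeta|<c_0/h\}.
\]

\begin{lem}\label{L:res}
There are $c_0,\kappa\in(0,1)$ with the following property. Suppose $\zeta\in\Sigma$, $\mathrm{Re}\,z\ge1-c_0|\mathrm{Im}\,z|$ and $|\nabla\log w|\le3\kappa$. For every bounded functional $F$ on $H^1(\Omega)$, the equation $\B(u,\cdot)=F$ has a unique solution, and
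\[
\tn u_w\le C\sup_\phi|F(\phi)|/\tn\phi_{1/w}.
\]
The same holds for $\B_h$.
\end{lem}

\begin{proof}
First let $w=1$. Put $\mathsf a=\D(u,\bar u)$, $\mathsf b=|z|\|u\|^2$, $\mathsf c=|\zeta|\|u\|_\partial^2$ and $\mathsf f=\tn u\sup_\phi|F(\phi)|/\tn\phi$. Test the equation with $\bar u$. The triangle inequality gives the first bound below. The real part and the trace inequality give the second, for small $c_0$:
\begin{equation}\label{abc}
\mathsf c\le\mathsf f+\mathsf a+\mathsf b,\qquad\mathsf a\le2\mathsf f+2c_0(\mathsf b+\mathsf c).
\end{equation}

We claim that $\mathsf b\le C(\mathsf f+\mathsf a)$, with $C$ independent of $c_0$. Let $s=|z|^{-1/2}\le2$, and in the lattice case suppose for now that $s\ge h$. The function $\psi=1\wedge(\dd/s-K)_+$ vanishes on the support of the boundary measure. Testing with $\psi\bar u$ gives
\[
|z|\<\psi u,\bar u\>\le C(\mathsf f+\mathsf a+\sqrt{\mathsf a\mathsf b}).
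\]
By \eqref{H}, $\mathsf b\le C|z|\<\psi u,\bar u\>+C\mathsf a$, and the claim follows. In the lattice case with $s<h$, the bound $\nu_h\le Cm_h/h$ gives $\mathsf c\le Cc_0\mathsf b$. The claim then follows from $\mathsf b\le\mathsf f+\mathsf a+\mathsf c$.

For small $c_0$, the claim and \eqref{abc} yield $\mathsf a+\mathsf b+\mathsf c\le C\mathsf f$, which is the estimate. As $\B$ is symmetric, the estimate also implies solvability. For general $w$, apply it to $U=wu$ and use
\[
|\B(U,\phi)-\B(U/w,w\phi)|\le C\kappa\,\tn U\,\tn\phi .\qedhere
\]
\end{proof}

From now on a \emph{weight} is a function $w$ with $|\nabla\log w|\le2\kappa$. Let $P^\zeta_t=e^{t\A_\zeta}$ and $Q^\zeta_t=e^{t\A^h_\zeta}$. Write $P^\zeta_t$ as the integral of $e^{zt}(z-\A_\zeta)^{-1}/2\pi i$ over the contour $\mathrm{Re}\,z=1-c_0|\mathrm{Im}\,z|$. For $\zeta\in\Sigma$ and $t$ in a compact subset of $(0,\infty)$, Lemma \ref{L:res} gives
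\begin{equation}\label{semi}
\|P^\zeta_tf\|_{1,w}+\|\A_\zeta P^\zeta_tf\|_{1,w}\le C\|f\|_w ,
\end{equation}
and likewise for $Q^\zeta_t$. The Feynman--Kac formula $P_t^\zeta f(x)=\E^x[f(X_t)e^{-\zeta L_t}]$ holds for $\zeta\ge0$ by \cite[Section 6.1]{FOT}. By analytic continuation it holds for $\mathrm{Re}\,\zeta\ge0$. The same formula holds on the lattice.

\medskip
\noindent{\bf Regularity.}
Let $\mathbb L$ be the set of points of $Nh\Z^d$ within distance $2\sqrt dNh$ of $\Omega$. Fix a large constant $R$. For $k\in\mathbb L$, let $\|f\|_k$ be the norm in $L^2(\Omega\cap B(k,Rh))$. Call $k$ an \emph{interior site} if $B(k,2Rh)\subset\Omega$, and a \emph{boundary site} otherwise. For scalar or vector functions define
\[
[f]_k=\begin{cases}\inf_{p\ \rm constant}\|f-p\|_k+\sqrt\eta\,\|f\|_k&\text{at interior sites},\\ \|f\|_k&\text{at boundary sites},\end{cases}\qquad[f]_w^2=\sum_kw(k)^2[f]_k^2 .
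\]
The local size of the discretization error will be
\[
\omega^2=h^2+\eta+he^{-\kappa\dd}.
\]
Note that $\omega\ge h$ and $|\nabla\log\omega|\le\kappa/2$. For any $w$ with $|\nabla\log w|\le3\kappa$, \eqref{P}, \eqref{Tr} and \eqref{I} give
\begin{equation}\label{osc}
[f]_w\le C\|f\|_w,\qquad[f]_w\le C\|f\|_{1,w\omega},\qquad[\iota\phi]_w\le C\|\phi\|_{1,w\omega}.
\end{equation}

\begin{lem}\label{L:reg}
Let $\zeta\in\Sigma$ and $u=(1-\A_\zeta)^{-1}f$. For every weight $w$,
\[
\mathsf N_w(u,f):=[\nabla u]_w+\sqrt h\,|\zeta|\,\|u\|_{\partial,w}+h\|u\|_{1,w}+h\|f\|_w\le C\|f\|_{w\omega}.
\]
\end{lem}

\begin{proof}
Fix $x_0\in\partial\Omega$, and let $\mathsf M=\|f\|_{L^2}+\|u\|_{H^1}$, with both norms taken over $\Omega\cap B(x_0,C)$. We first prove the Rellich type estimate
\begin{equation}\label{rellich}
|\zeta|^2\|u\|^2_{L^2(\partial\Omega\cap B(x_0,1))}+\sup_{r>0}r^{-1}\|\nabla u\|^2_{L^2(\Omega_r\cap B(x_0,1))}\le C\mathsf M^2 .
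\end{equation}
We use translations, as in Savar\'e \cite{Sa}. Let $U$ be $u$ times a smooth cutoff that equals $1$ on $B(x_0,1)$ and vanishes off $B(x_0,2)$. Since $A$ is Lipschitz, integration by parts gives, with $z=1$,
\[
\B(U,\phi)=\int F\phi\,dx+\int G\phi\,d\sigma,\qquad\|U\|_{H^1}+\|F\|_{L^2}+\|G\|_{L^2(\sigma)}\le C\mathsf M .
\]
We may now treat $\Omega$ as the region above a Lipschitz graph. Let $S_r$ be the strip of height $r$ above the graph. Write $\D(v)=\D(v,\bar v)$ and $v^r=v(\cdot+re_d)$.

Let $W\in H^1_0$ solve $\D(W,\phi)+\<W,\phi\>=\int F\phi$ for $\phi\in H_0^1$, and extend it by zero. Then $W^{-r}$ belongs to $H^1_0$ and vanishes on $S_r$. Consequently
\[
c\|\nabla W\|^2_{L^2(S_r)}\le\D(W^{-r}-W)=\D(W^{-r})-\D(W)-2\,\mathrm{Re}\,\D(W,\overline{W^{-r}-W})\le Cr\mathsf M^2 .
\]
For smooth $\phi$, the quantity $\B(W,\phi)-\int F\phi$ is unchanged when $\phi$ is multiplied by the cutoff that falls linearly from $1$ to $0$ across $S_r$. Letting $r\to0$ and using the last display, we bound it by $C\mathsf M\|\phi\|_\partial$. Hence $|\B(U-W,\phi)|\le C\mathsf M\|\phi\|_\partial$ for all $\phi\in H^1$. Taking $\phi=\overline{U-W}$ and imaginary parts gives $|\mathrm{Im}\,\zeta|\|U\|_\partial\le C\mathsf M$. Since $\zeta\in\Sigma$ and $\|U\|_\partial\le C\mathsf M$, we get $|\zeta|\|U\|_\partial\le C\mathsf M$.

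It follows that $|\D(U,\phi)|\le C\mathsf M(\|\phi\|+\|\phi\|_\partial)$. Therefore
\[
c\|\nabla U\|^2_{L^2(S_r)}-Cr\mathsf M^2\le\D(U)-\D(U^r)\le2\,\mathrm{Re}\,\D(U,\overline{U-U^r})\le Cr\mathsf M^2+C\mathsf M\sqrt r\,\|\nabla U\|_{L^2(S_r)} .
\]
This proves \eqref{rellich}.

For $x\in\Omega$ and $r=\dd(x)\wedge1$, the interior $H^2$ estimate reads
\[
\|\nabla^2u\|_{L^2(B(x,r/4))}\le C\big\|r^{-1}|\nabla u|+|u|+|f|\big\|_{L^2(B(x,r/2))}.
\]
Summing over dyadic layers and using \eqref{rellich}, we find that the integral of $h^2|\nabla^2u|^2$ over $(\Omega\setminus\Omega_h)\cap B(x_0,\frac12)$ is at most $Ch\mathsf M^2$. At distance of order one or more from $\partial\Omega$, we keep the factor $h^2$. Now apply the Poincar\'e inequality to $\nabla u$ at interior sites and \eqref{rellich} at boundary sites, and sum with weights. We obtain $\mathsf N_w(u,f)\le C(\|f\|_{w\omega}+\|u\|_{1,w\omega})$, and Lemma \ref{L:res} finishes the proof.
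\end{proof}

\noindent{\bf Consistency.}
For $k\in Nh\Z^d$ within $5\sqrt dNh$ of $\Omega$, let $\tilde u(k)$ be the mean of $u$ over $\Omega\cap B(k,10\sqrt dNh)$. Let $u_i$ and $u_{ij}$ be the first and second forward difference quotients of $\tilde u$ on this coarse lattice. Let $Su$ be the multilinear interpolant of $\tilde u$. With $\chi_k$ the corrector of $c_k$, define
\[
Ju(x)=Su(x)+h\sum_i\chi_k^i(x/h)\,u_i(k)\qquad\text{for $x\in V_h$ in the block }k+[0,Nh)^d .
\]
We take $R$ so large that every application of \eqref{P} near a site $k$ below stays inside $B(k,Rh)$.

\begin{lem}\label{L:cons}
For $u,v\in H^1(\Omega)$, $f\in L^2(\Omega)$ and every weight $w$:
\begin{enumerate}
\item[(a)] $\|\nabla Ju\|_w+h^{-1}\|Ju-\pi u\|_w\le C\|\nabla u\|_w$, and $\int w(y)^2|Ju(x)-u(y)|^2\,d\gamma\le Ch[\nabla u]_w^2$;
\item[(b)] $h\|\A^h_0Ju\|_w\le C[\nabla u]_w$;
\item[(c)] $|\<\pi f,\pi v\>_h-\<f,v\>|\le C\sum_k[f]_k[v]_k$;
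\item[(d)] $|\<\pi f,Jv-\pi v\>_h|\le Ch\sum_k\big([f]_k\|\nabla v\|_k+\|f\|_k[\nabla v]_k\big)$;
\item[(e)] $|\D_h(Ju,Jv)-\D(u,v)|\le C\sum_k[\nabla u]_k[\nabla v]_k$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows from \eqref{P}, since $J$ is local and preserves constants, and $\gamma$ involves only boundary blocks. The local form of (a) also bounds the contribution of boundary blocks to (b) and (d). Their contribution to (c) is bounded by Cauchy--Schwarz.

Let $k$ be interior. Near $k$ we may freeze $c,\chi,A,\rho$ at their values at $k$, with relative error $O(\eta)$. Split $u$ into an affine function, whose slope $p$ is the mean of $\nabla u$ on $B(k,Rh)$, and a remainder. The gradient of the remainder has norm at most $C[\nabla u]_k$. The frozen $J$ maps the affine part to a $c_k$-harmonic function, which proves (b).

For affine $v$ with slope $p$, we have $Jv-\pi v=h\chi_k\cdot p$. This has mean zero on the block, so a constant may be subtracted from $f$. The same splitting now proves (d). Part (c) follows from
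\[
\int_{C_x}fv=|C_x|\,\pi f(x)\,\pi v(x)+\int_{C_x}(f-\pi f(x))(v-\pi v(x)).
\]

To prove (e), write $\simeq$ for equality up to the right-hand side of (e). We first show that $\D(u,v)\simeq\D(Su,Sv)$. Let $\psi_k$ be the multilinear hat functions. Since $S$ reproduces affine functions near interior sites, \eqref{P} gives $\|\nabla(\psi_k(u-Su))\|\le C[\nabla u]_k$ for all $k$. At an interior site, $\nabla(\psi_k(u-Su))$ has integral zero, so a constant may be subtracted from $A\nabla v$ when pairing with it. Summing over $k$ gives $\D(u-Su,v)\simeq0$. In the same way $\D(u,v-Sv)\simeq0$ and $\D(u-Su,v-Sv)\simeq0$, as required.

Next split $\D_h(Ju,Jv)-\D(Su,Sv)$ into blocks, assigning the edge $\{x,x+he_i\}$ to the block of $x$. Boundary blocks and freezing errors are $\simeq0$. The frozen contribution of an interior block is $h^d$ times a symmetric bilinear form in boundedly many values $u_i(k+a)$, $v_j(k+a')$. Its coefficients are Lipschitz functions of $c_k$. By \eqref{eff} and $\Eff(c_k)=A(k)$, it vanishes when $u$ and $v$ are affine.

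Write $u_i(k+a)$ as $u_i(k)$ plus $h$ times a fixed combination of second difference quotients, and do the same for $v$. For shifts $a$ by boundedly many sites,
\begin{equation}\label{diffs}
h^{d/2}|u_i(k+a)|\le C\|\nabla u\|_k,\qquad h^{d/2+1}|u_{ij}(k+a)|\le C[\nabla u]_k .
\end{equation}
The terms with no second difference cancel, and those with two are $\simeq0$. By symmetry, what remains is a bounded number of sums of the form
\begin{equation}\label{cross}
h^{d+1}\sum_kb(k)\big(u_i(k)v_{jl}(k+a)+v_i(k)u_{jl}(k+a)\big).
\end{equation}
Here $b$ is bounded and vanishes off the interior sites. It changes by $O(\eta)$ between adjacent interior sites. So the sum over adjacent sites of the jumps of $b$, multiplied by $h^d|u_i||v_j|$ evaluated nearby, is $\simeq0$.

In either half of \eqref{cross}, shifting the argument of the first difference costs $\simeq0$ by \eqref{diffs}. Shifting both arguments amounts to shifting $b$, which also costs $\simeq0$. Thus shifts can be ignored. Three summations by parts, in which differences of $b$ again cost $\simeq0$, give
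\[
h^{d+1}\sum b\,u_iv_{jl}\simeq-h^{d+1}\sum b\,u_{ij}v_l\simeq h^{d+1}\sum b\,u_jv_{il}\simeq-h^{d+1}\sum b\,u_{jl}v_i .
\]
Hence \eqref{cross} is $\simeq0$.
\end{proof}

The last cancellation is a lattice form of the vanishing of the third order term in symmetric scalar homogenization; see \cite{COV}. We now combine Lemmas \ref{L:reg} and \ref{L:cons} by the Aubin--Nitsche duality argument. For boundary layer estimates and duality in homogenization on Lipschitz domains, see \cite{KLS,Sh}.

\begin{prop}\label{P:kernel}
Let $K^\zeta_s=\frac d{ds}\big(Q^\zeta_s\pi P^\zeta_{2-s}\big)$. For $\zeta\in\Sigma$, $s\in[1,\frac32]$ and unit cubes $B,B'$, the Hilbert--Schmidt norm satisfies
\[
\|\1_BK^\zeta_s\1_{B'}\|_{\rm HS}\le C\,\omega(B)^2e^{-c\dist(B,B')},\qquad\text{where }\omega(B)=\sup_B\omega .
\]
\end{prop}

\begin{proof}
\emph{Step 1: the residual.} Let $z=1$ and $u=(z-\A_\zeta)^{-1}f$. Define $\Res_u(\phi)=\<\pi f,\phi\>_h-\B_h(Ju,\phi)$. For $v\in H^1(\Omega)$,
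\begin{equation}\label{RJ}
\Res_u(Jv)=\big(\<\pi f,Jv\>_h-\<f,v\>\big)-\big(\B_h(Ju,Jv)-\B(u,v)\big).
\end{equation}
The energy term here is bounded by Lemma \ref{L:cons}(e). After writing $J=\pi+(J-\pi)$, the $L^2$ terms are bounded by (a), (c) and (d). By (a), the boundary term is at most
\[
C|\zeta|\Big(\sqrt h\,[\nabla u]_w\|v\|_{\partial,1/w}+\sqrt h\,\|u\|_{\partial,w}[\nabla v]_{1/w}+h[\nabla u]_w[\nabla v]_{1/w}\Big).
\]

Given $\phi$, apply these bounds with $v=I\phi$. Since $h|\zeta|\le1$, \eqref{I} and (S3) give
\[
\|v\|_{1,1/w}+\sqrt h\,|\zeta|\,\|v\|_{\partial,1/w}\le C\tn\phi_{1/w}.
\]
The remainder $\phi'=\phi-Jv$ satisfies $\|\phi'\|_{1/w}+\sqrt h\|\phi'\|_{\partial,1/w}\le Ch\|\nabla\phi\|_{1/w}$. We have
\[
\Res_u(\phi')=\<\pi f+\A^h_0Ju-zJu,\phi'\>_h-\zeta\int Ju\,\phi'\,d\nu_h ,
\]
and this is bounded using (a) and (b). Altogether, for any $w'$ with $|\nabla\log w'|\le3\kappa$,
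\begin{equation}\label{resid}
|\Res_u(\phi)|\le C\,\mathsf N_w(u,f)\,\tn\phi_{1/w}+C\big([f]_{w'}+[u]_{w'}\big)[I\phi]_{1/w'} .
\end{equation}
Choose $w'=w\omega$. Then \eqref{osc} and Lemmas \ref{L:res} and \ref{L:reg} give
\begin{equation}\label{resid2}
|\Res_u(\phi)|\le C\|f\|_{w\omega}\tn\phi_{1/w}.
\end{equation}

\emph{Step 2: duality.} Put $E=(1-\A^h_\zeta)^{-1}\pi-\pi(1-\A_\zeta)^{-1}$. For $g$ on $V_h$, let $v^h=(1-\A^h_\zeta)^{-1}g$ and $v=(1-\A_\zeta)^{-1}\iota g$. By symmetry,
\[
\<g,Ef\>_h=\Res_u(v^h-Jv)+\Res_u(Jv)+\<g,Ju-\pi u\>_h .
\]
Since $\pi\iota g=g$, we have $\B_h(v^h-Jv,\cdot)=\Res_v$. So \eqref{resid2} and Lemma \ref{L:res} give $\tn{v^h-Jv}_{1/w}\le C\|g\|_{\omega/w}$, and the first term is at most $C\|f\|_{w\omega}\|g\|_{\omega/w}$. By the bounds on \eqref{RJ} and by (d), the other two terms are at most
\[
C\big(\mathsf N_w(u,f)+[f]_w+[u]_w\big)\big(\mathsf N_{1/w}(v,\iota g)+[\iota g]_{1/w}+[v]_{1/w}\big).
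\]
Using \eqref{osc} and Lemmas \ref{L:res} and \ref{L:reg} again, we conclude that
\[
|\<g,Ef\>_h|\le C\|f\|_{1,w\omega}\|g\|_{1,\omega/w}.
\]

\emph{Step 3: semigroups.} Since $\A^h_\zeta\pi-\pi\A_\zeta=(1-\A^h_\zeta)E(1-\A_\zeta)$, we can write
\[
K^\zeta_s=\tilde K\,P^\zeta_{1/4},\qquad\tilde K=(1-\A^h_\zeta)Q^\zeta_s\,E\,(1-\A_\zeta)P^\zeta_{7/4-s}.
\]
Take $w=\omega^{-1}e^{\kappa|\cdot-y|}$ with $y\in B'$. Step 2 and \eqref{semi} bound the operator norm of $\1_B\tilde K\1_{B'}$ by $C\omega(B)^2e^{-\kappa\dist(B,B')}$.

By Sobolev extension, the restriction map $H^1(\Omega)\to L^2(B\cap\Omega)$ has $n$th singular value $O(n^{-1/d})$. So \eqref{semi} bounds the Schatten $2d$-norm of $\1_BP^\zeta_{1/(4d)}\1_{B'}$ by $Ce^{-\kappa\dist(B,B')}$. Multiply $d$ such factors, use H\"older's inequality for Schatten norms, and sum over the intermediate cubes. This gives $\|\1_BP^\zeta_{1/4}\1_{B'}\|_{\rm HS}\le Ce^{-c\dist(B,B')}$. Composing with $\tilde K$ in the same way finishes the proof.
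\end{proof}

\section{Proof of main theorem}

We return to the original units, in which
\[
\omega_\delta^2=\frac{\eps^2}{\delta^2}+\eps+\frac\eps\delta\,e^{-\kappa\dd/\delta}.
\]
Let $\Theta$ be an independent real random variable such that $\vartheta(\xi)=\E e^{-i\xi\Theta}$ is smooth and supported in $[-c_0/2,c_0/2]$. Its density can be taken to be the squared modulus of the Fourier transform of a suitable test function.

Define the \emph{hybrid process} $Z^{[s]}$ as follows. It equals $Z^\eps$ before time $s$. At time $s$ it moves to $(Y,L^\eps_s+\eps\Theta)$, where $Y$ is uniform in the cell of $X^\eps_s$. Afterwards it evolves as the diffusion and accumulates its local time. The first lemma bounds the effect of postponing the switch by $\eps^2$.

\begin{lem}\label{L:swap}
Let $2\eps\le\delta\le\delta_*$ and $\theta>0$. For $x\in V_\eps$ put
\[
\mathcal N(x)=\sup_\Phi\Big|\EE_x\Phi\big(Z^{[\delta^2+\eps^2]}_{2\delta^2}\big)-\EE_x\Phi\big(Z^{[\delta^2]}_{2\delta^2}\big)\Big| .
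\]
The supremum is over measurable $\Phi(y,\ell)$ that are $1$-Lipschitz in $\ell$ and satisfy $|\Phi|\le\theta(\delta+|y-x|+|\ell|)$. Then, for every cube $B$ of side $\delta$,
\[
\Big(\delta^{-d}\sum_{x\in B}\mathcal N(x)^2m_\eps(x)\Big)^{1/2}\le C\,\frac{\eps^2}\delta\,\Lambda_\delta(\theta)\,\omega_\delta(B)^2,\qquad\Lambda_\delta(\theta)=\theta+\sum_{2\le2^j\le\delta/\eps}\theta\wedge2^{-j}.
\]
\end{lem}

\begin{proof}
Rescale as in Section 4, and divide $\Phi$ by $\delta$. By the Feynman--Kac formula, the Fourier transform in $\ell$ of the difference of the two laws is the operator
\[
\vartheta(h\xi)\int_1^{1+h^2}K^{i\xi}_s\,ds .
\]
The operator $K_s^\zeta$ is holomorphic in $\zeta\in\Sigma$. If $|\xi|\le c_0/(2h)$, then $\Sigma$ contains the disc of radius $c_0(1+|\xi|)/8$ about $i\xi$. By Cauchy's estimates, each derivative in $\xi$ improves the bound of Proposition \ref{P:kernel} by a factor $C/(1+|\xi|)$.

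Split the transform by a smooth dyadic partition of unity. The piece $j=0$ is supported in $|\xi|\le2$, and the piece $j\ge1$ in $2^{j-1}\le|\xi|\le2^{j+1}$. Only pieces with $2^j\le1/h$ occur. Invert the transform and integrate by parts three times. The difference of the laws then has density $\sum_jk_j(\ell;x,y)$ with respect to $m(dy)\,d\ell$, where
\[
\|k_j(\ell)\|_{L^2(B\times B',\,m_h\otimes m)}\le Ch^2\omega(B)^2e^{-c\dist(B,B')}\,\frac{2^j}{(1+2^j|\ell|)^3}.
\]
For $j\ge1$ we have $\int k_j\,d\ell=0$, so $\Phi$ may be replaced by $\Phi(y,\ell)-\Phi(y,0)$, which is bounded by $|\ell|$. Put $\theta_0=\theta$ and $\theta_j=\theta\wedge2^{-j}$. Then
\[
\delta^{-1}\mathcal N(x)\le\sum_j\theta_j\iint|k_j(\ell;x,y)|\,(1+|x-y|)(1+2^j|\ell|)\,m(dy)\,d\ell .
\]
The lemma follows from Minkowski's inequality and Cauchy--Schwarz on each $B'$.
\end{proof}

Let $\lambda$ be a finitely supported measure on $[0,T]$ of mass at most one. Call a function $F$ of paths in $\R^{d+1}$ \emph{$\lambda$-Lipschitz} if
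\[
|F(z)-F(z')|\le\int|z_t-z'_t|\,\lambda(dt).
\]
No constant below depends on $\lambda$ or $F$.

\begin{lem}\label{L:start}
If $F$ is $\lambda$-Lipschitz, $x,x'\in\overline D$ and $r=|x-x'|>0$, then
\[
|\E^xF(Z)-\E^{x'}F(Z)|\le Cr(r+\dd(x))^{\alpha-1}.
\]
\end{lem}

\begin{proof}
Let $t_n=4^nr^2$. Let $F^n$ be $F$ evaluated on the path that equals $(x,0)$ before $t_n$ and $(X_t,L_t-L_{t_n})$ from $t_n$ on. By \eqref{mom}, $\E|F-F^0|\le Cr$ under both laws. Also $F^n$ is constant once $t_n>T$.

The difference $F^n-F^{n+1}$ depends only on the path of $X$ from time $t_n$ on. Given $X_{t_n}=y$, its mean is bounded in absolute value by
\[
\lambda([t_n,t_{n+1}))\big(|y-x|+C\sqrt{t_n}\big)+\E^yL_{3t_n}.
\]
By \eqref{near}, $\E^yL_{3t_n}\le Ct_n/(\sqrt{t_n}+\dd(y))$. Integrating against \eqref{grad}, we bound the difference in the lemma by
\[
Cr+Cr\sum_{t_n\le T}\Big(1\vee\frac{\sqrt{t_n}}{r+\dd(x)}\Big)^{1-\alpha}\Big(\lambda([t_n,t_{n+1}))+\frac{\sqrt{t_n}}{\sqrt{t_n}+\dd(x)}\Big).
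\]
The masses of $\lambda$ add up to at most one. The other terms are dominated by geometric series on either side of $\sqrt{t_n}=r+\dd(x)$. This gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
Fix $x\in V_\eps$, write $\dd=\dd(x)$, and let $F$ be $\lambda$-Lipschitz. The main task is to show that
\begin{equation}\label{dual}
|\EE_xF(Z^\eps)-\E^xF(Z)|\le C\eps(\eps+\dd)^{\alpha-1}.
\end{equation}
Since $r\mapsto r(r+\dd)^{\alpha-1}$ is increasing,
\begin{equation}\label{mono}
r(r+\dd)^{\alpha-1}\le(r+\delta)(\delta+\dd)^{\alpha-1}\qquad(r,\delta>0).
\end{equation}

\emph{Step 1: decomposition.} Choose $c_1\le\frac12$ with $c_1\sqrt T\le\delta_*$. Let $t_0$ be the least multiple of $\eps^2$ with $c_1\sqrt{t_0}\ge2\eps$. Consider the path that rests at $(x,0)$ until $t_0$ and then follows the diffusion. By \eqref{mom}, Lemma \ref{L:start} and \eqref{mono}, both $\EE_xF(Z^{[t_0]})$ and $\E^xF(Z)$ are within $C\eps(\eps+\dd)^{\alpha-1}$ of the mean of $F$ on this path. For $t>T$ we have $F(Z^{[t]})=F(Z^\eps)$. So it remains to sum
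\[
\Delta_tF=\EE_xF(Z^{[t+\eps^2]})-\EE_xF(Z^{[t]})\qquad\text{over }t\in\eps^2\Z\cap[t_0,T].
\]

Fix such a $t$. Let $\delta_j=2^j\eps$, and let $n\ge1$ be maximal with $\delta_n\le c_1\sqrt t$. Let $F_j(z)$ be $F$ evaluated on the path obtained from $z$ by holding it at the value $z_{t-\delta_j^2}$ during $[t-\delta_j^2,t+\delta_j^2)$. Then
\[
F=(F-F_1)+\sum_{1\le j<n}(F_j-F_{j+1})+F_n .
\]
Put $\lambda_{t,\delta}=\lambda([t-4\delta^2,t+4\delta^2])$, so that
\begin{equation}\label{mass}
\eps^2\sum_t\lambda_{t,\delta}\le C\delta^2\qquad(\delta\ge\eps).
\end{equation}
By \eqref{mom}, $|\Delta_t(F-F_1)|\le C\eps\lambda_{t,\eps}$. These terms add up to $O(\eps)$.

\emph{Step 2: one scale.} Each remaining term $G$ falls under one of two cases:
\[
\begin{array}{llll}
G=F_j-F_{j+1}:&\delta=\delta_j,&s'=t-4\delta^2,&\theta=\lambda_{t,\delta};\\[2pt]
G=F_n:&\delta=\delta_n,&s'=0,&\theta=(\delta+\dd)^{\alpha-1}.
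\end{array}
\]
Put $s=t-\delta^2$ and $\Xi=1+\delta^{-1}\sup_{s'\le u\le s}|Z^\eps_u-Z^\eps_{s'}|$. The function $G$ does not depend on the path during $(s,t+\delta^2)$. Given the walk up to time $s$, let $\Phi(y,\ell)$ be the mean of $G$ when the diffusion starts from $(y,L^\eps_s+\ell)$ at time $t+\delta^2$. In the second case subtract $\Phi(x,0)$ from $\Phi$; this does not affect $\Delta_tG$.

Then $\Phi$ is $2$-Lipschitz in $\ell$, and
\[
|\Phi(y,\ell)|\le C\,\Xi\,\theta\,(\delta+|y-X^\eps_s|+|\ell|).
\]
In the first case this follows from \eqref{mom}, because the two modified paths differ only during $[t-4\delta^2,t+4\delta^2)$. In the second case it follows from Lemma \ref{L:start} and \eqref{mono}. The Markov property and Cauchy--Schwarz now give
\[
|\Delta_tG|\le C\,\EE_x[\Xi\,\mathcal N(X^\eps_s)]\le C\,\EE_x\big[\Xi^2\omega_\delta^2(X^\eps_s)\big]^{1/2}\,\EE_x\big[(\mathcal N/\omega_\delta)^2(X^\eps_s)\big]^{1/2}.
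\]

Let $W=\eps^2/\delta^2+\eps/(\sqrt t+\dd)$. By \eqref{near}, $\int_D\omega_\delta^2\,g_t(x,\cdot)\le CW$. By Lemma \ref{L:mom}, the density of $X^\eps_s$ is at most $Cg_t(x,\cdot)$, and $g_t(x,\cdot)$ varies by a bounded factor on cubes of side $\delta$. So Lemma \ref{L:swap} bounds the second expectation by $C(\eps^2\Lambda_\delta(\theta)/\delta)^2W$.

For the first expectation, use $\omega_\delta^2(X^\eps_s)\le\omega_\delta^2(X^\eps_{s'})e^{|X^\eps_s-X^\eps_{s'}|/\delta}$. As $s-s'\asymp\delta^2$, Lemma \ref{L:mom} bounds it by $C\EE_x\omega^2_\delta(X^\eps_{s'})$. This is at most $CW$: in the first case because $s'\asymp t$, and in the second because $s'=0$ and $\delta\asymp\sqrt t$. We have shown that
\begin{equation}\label{one}
|\Delta_tG|\le C\,\frac{\eps^2}\delta\,\Lambda_\delta(\theta)\Big(\frac{\eps^2}{\delta^2}+\frac\eps{\sqrt t+\dd}\Big).
\end{equation}

\emph{Step 3: summation.} In the first case $\theta\le1$, so $\Lambda_\delta(\theta)$ is bounded both by $C\theta\log(\delta/\eps)$ and by $C\theta^{3/4}$. We use these bounds for the two terms of \eqref{one} respectively. By H\"older's inequality and \eqref{mass},
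\[
\eps^2\sum_{t\ge\delta^2}\frac{\lambda_{t,\delta}^{3/4}}{\sqrt t+\dd}\le C\delta^{3/2}\Big(\eps^2\sum_{t\ge\delta^2}(\sqrt t+\dd)^{-4}\Big)^{1/4}\le\frac{C\delta^{3/2}}{(\delta+\dd)^{1/2}} .
\]
The total contribution of the first case is therefore at most
\[
C\sum_{\delta=2^j\eps\le1}\Big(\frac{\eps^2}\delta\log\frac\delta\eps+\eps\sqrt{\frac\delta{\delta+\dd}}\Big)\le C\eps\Big(1+\log^+\frac1{\eps+\dd}\Big)\le C\eps(\eps+\dd)^{\alpha-1}.
\]
In the second case $\theta\ge c$, so $\Lambda_\delta(\theta)\le C\theta$. Substituting $r=\sqrt t$, we bound its total contribution by
\[
C\int_\eps^\infty(r+\dd)^{\alpha-1}\Big(\frac{\eps^2}{r^2}+\frac\eps{r+\dd}\Big)dr\le C\eps(\eps+\dd)^{\alpha-1}.
\]
This proves \eqref{dual}.

\emph{Step 4: the coupling.} In the setting of (ii), \eqref{dual} and Lemma \ref{L:start} bound the difference of the means of $F$ by $\Delta=Cr(r+\dd(x))^{\alpha-1}$. Here we used that $r+\dd(x_\eps)\asymp r+\dd(x)$.

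In the setting of (i), (S2) shows that the initial points can be coupled so that $X_0$ lies in the cell of $X^\eps_0$ with probability $1-O(\eps)$. On the complementary event, the conditional means of $F$ differ by $O(1)$. Since $\int_D\dd(y)^{\alpha-1}dy<\infty$, the means of $F$ differ by at most $\Delta=C\eps$.

By Kantorovich--Rubinstein duality, for each $\lambda$ there is a coupling of the finite-dimensional marginals with $\int\E|Z^\eps_t-Z_t|\,\lambda(dt)\le\Delta$. Conditioning extends it to a coupling of the paths. The couplings of the two path laws form a convex, weakly compact set. Since the marginals are fixed, $\E|Z^\eps_t-Z_t|$ is a continuous affine function on this set. By the minimax theorem, for each finite set of times there is one coupling with $\E|Z^\eps_t-Z_t|\le\Delta$ at all of them. The finite intersection property gives a coupling that works for all $t\le T$.
\end{proof}

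\begin{example}[The order is optimal]\label{E:sharp}
For $t>0$, $X_t$ has a bounded density. Hence, for every scheme and every coupling,
\[
\E|X^\eps_t-X_t|\ge\E\dist(X_t,\eps\Z^d)\ge c\eps .
\]
For the local time, take stationary RBM and simple random walk in $(0,1)^d$, with $\eps=2^{-k}$. Then $m_\eps(V_\eps)\le(1-\eps)^d$, so
\[
\E L^\eps_t=t\,\nu(\partial D)/m_\eps(V_\eps)\ge(1+\eps)\,\E L_t .
\]
\end{example}

\begin{example}[Condition (S1) cannot be dropped]\label{E:teeth}
Start from a planar domain with a side perpendicular to $(1,1)$. For large $k$, choose disjoint intervals of length $k^{-2}$ on this side. With $\eps=2^{-k}$, attach about $ck^{-2}/\eps$ well separated outward triangular teeth to the $k$th interval. Give each tooth half-angle $\arctan\frac14$ and height between $4\eps$ and $6\eps$. Place it so that a point of $\eps\Z^2$ lies on its axis, at distance $\eps/2$ from the apex.

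The resulting domain is Lipschitz, and these lattice points are isolated in $D\cap\eps\Z^2$. Condition (S3) allows each of them to receive boundary mass $c\eps$. Simple random walk started from the degree measure never collects this mass. Thus $\E L_1-\E L_1^\eps\ge ck^{-2}$, and no polynomial rate holds.
\end{example}

\section{Extensions}

{\bf Measurable coefficients.} We now drop all regularity of $\rho$ and $\mathbf a$. This includes every reflected diffusion of \cite[Definition 1.1]{Fan} in dimension $d\ge2$. Extend $\rho$ and $A$ by $1$ and the identity outside $D$, and let $\rho_\eps,A_\eps$ be their mollifications at scale $\sqrt\eps$. In (S2), use $\rho_\eps$ and $c_y=c^{A_\eps(y)}$ from Lemma \ref{L:eff}. The period and the bounds on the conductances do not depend on $\eps$.

\begin{thm}\label{T:meas}
Let $D$ be a bounded Lipschitz domain, and let $\rho$ and $\mathbf a$ be measurable and bounded above and below. If $x_\eps\in V_\eps$ and $x_\eps\to x\in\overline D$, then $(X^\eps,L^\eps)$ started at $x_\eps$ converges in law to $(X,L)$ started at $x$. The convergence holds in $\mathcal D([0,T],\overline D)\times\mathcal C([0,T],\R_+)$ and in $\mathcal D([0,T],\overline D\times\R_+)$, where $\mathcal D$ is the Skorohod space. The same is true for the stationary processes.
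\end{thm}

\begin{proof}
Lemmas \ref{L:mom} and \ref{L:res} use no regularity of the coefficients. By \eqref{mom} with $q=4$, the laws are tight in both spaces and their limit points are carried by continuous paths. It remains to identify the finite-dimensional distributions.

Rescale with the fixed value $\delta=\delta_*$, and now put $\eta=\sqrt\eps$. The mollified coefficients vary by $O(\eta)$ over one lattice step. So Lemma \ref{L:cons} holds with $A_\eps,\rho_\eps$ in the continuous forms. Fix $f\in L^2$, $\zeta=i\xi$ with $\xi\in\R$, and $z$ on the contour used for \eqref{semi}. Let $u=(z-\A_\zeta)^{-1}f$. The derivation of \eqref{resid} applies with $w=w'=1$ and a constant depending on $z$. The only change is the additional term
\[
C\big(\|(A_\eps-A)\nabla u\|+\|(\rho_\eps-\rho)(|u|+|f|)\|\big)\,\tn\phi ,
\]
which is $o(1)\tn\phi$ by dominated convergence.

By \eqref{osc} and density of smooth functions, $[f]$, $[u]$ and $[\nabla u]$ tend to zero. Hence $|\Res_u(\phi)|\le o(1)\tn\phi$, and Lemmas \ref{L:res} and \ref{L:cons}(a) give $\|(z-\A^h_\zeta)^{-1}\pi f-\pi u\|\to0$. Dominated convergence on the contour then yields $\|Q_t^{i\xi}\pi f-\pi P_t^{i\xi}f\|\to0$ for every $t>0$.

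Return to the original units. For Lipschitz $f_j$, real $\xi_j$ and $0=t_0<\dots<t_n$, let
\[
\Psi=\prod_{j=1}^nf_j(X_{t_j})\,e^{-i\xi_j(L_{t_j}-L_{t_{j-1}})}.
\]
Let $\psi(y)$ and $\psi_\eps(y)$ be its means for the diffusion and the walk started at $y$. Iterating the semigroup convergence gives $\|\psi_\eps-\pi\psi\|_{L^2(m_\eps)}\to0$.

By \eqref{mom}, shifting all the times by $s\ge\eps^2$ changes either mean by $O(\sqrt s)$, uniformly in the starting point. In particular $\psi$ is the uniform limit of the continuous functions $y\mapsto\E^y\psi(X_s)$, so it is continuous on $\overline D$. For fixed $s$, the density of $X^\eps_s$ is bounded uniformly in $\eps$. Therefore
\[
\psi_\eps(x_\eps)=\EE_{x_\eps}\psi_\eps(X^\eps_s)+O(\sqrt s)=\EE_{x_\eps}\psi(X^\eps_s)+o(1)+O(\sqrt s).
\]
Let $\eps\to0$ and then $s\to0$. By \eqref{mom}, $\psi_\eps(x_\eps)\to\psi(x)$. In the stationary case, the $L^2$ convergence of $\psi_\eps$ already suffices.
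\end{proof}

\end{document}
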